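\documentclass[envcountsame,envcountsect]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[USenglish]{babel}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\REG}{\mathrm{REG}}
\newcommand{\CFL}{\mathrm{CFL}}
\newcommand{\DCFL}{\mathrm{DCFL}}
\newcommand{\LIN}{\mathrm{LinCFL}}
\newcommand{\VPL}{\mathrm{VPL}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Neutral}{\mathrm{Neutral}}
\newcommand{\arb}{\mathbf{arb}}
\newcommand{\pres}{\mathbf{pres}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakN}{\mathfrak{N}}
\newcommand{\lA}{\mathrm{a}}
\newcommand{\lB}{\mathrm{b}}
\newcommand{\lC}{\mathrm{c}}
\newcommand{\lE}{\mathrm{e}}

\begin{document}

\title{Extensional Uniformity by Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
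\institute{}
\maketitle

\begin{abstract}
  A language class $\calL$ has the Uniformity Duality Property if each of
  its members in $\AC$ has a first-order definition whose numerical
  predicates are drawn from $\calL$. McKenzie, Thomas and Vollmer showed
  that the property fails for the context-free languages and related
  classes, and that it holds for sufficiently powerful classes.

  This paper gives short proofs of both results. The negative result
  follows from a single induction on formulae, in which positions are split
  into quotient and remainder. No collapse theorem, game, Ramsey argument or
  quantifier elimination is needed.
\end{abstract}

\section{Introduction}

A non-uniform circuit class can be made uniform in two ways. One can
restrict the numerical predicates in its logical description, or one can
intersect it with a uniform language class $\calL$. McKenzie, Thomas and
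Vollmer~\cite{MTV} asked when the two ways agree. They attach to $\calL$ a
set $\calL^\N$ of numerical predicates and consider, for a set $\calQ$ of
quantifiers, the following statement.

\medskip\noindent{\bfseries Uniformity Duality Property for $(\calQ,\calL)$:}
\[
  \calQ[\arb]\cap\calL \;=\; \calQ[<,\calL^\N]\cap\calL .
\]
Straubing's conjecture~\cite{Str} and the Crane Beach
Conjecture~\cite{BILST} are both instances of it.

The main result of~\cite{MTV} is that the property fails for first-order
logic and the context-free languages, as well as for several Boolean closures
of context-free classes (Theorems~5.2 and~5.3 and Corollary~5.4 there). It
is complemented by a positive result for classes with
$\calL=\mathrm{NTIME}(n)^\calL$ (Theorem~6.4 there).

The proof of the negative result has four ingredients. The context-free
numerical predicates are reduced to addition by Ginsburg's theorem on
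bounded languages. The complement of the ``Immerman language'' is shown to
be context-free. That language, with a neutral letter added, is in $\AC$
by~\cite{BILST}. Finally, it is not in $\FO[<,+]$, because addition has the
Crane Beach property. This last ingredient is a substantial theorem. It was
proved by Benedikt and Libkin~\cite{BL} and by Barrington et
al.~\cite{BILST}, and extended to other quantifiers in~\cite{RS,KS}. The
route described in~\cite{KS} is to restrict all quantifiers to the
non-neutral positions and then to apply Ramsey's theorem.

Our argument is the following. Write a word in rows of width $n$, so that a
position becomes a pair (row, column). Apart from one carry bit, addition
treats the two coordinates separately. Hence a sentence obtains only a
bounded amount of information about the width, and it cannot tell whether the
width equals the height. So it cannot define the Wotschke language
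\[
  W=\{(\lA^n\lB)^n : n\geq 1\}.
\]
Yet $W$ is in $\AC$, having at most one word of each length, and its
complement is context-free. We obtain these results.

\begin{itemize}
\item A language that is first-order definable with Presburger predicates
  has only finitely many inverse images under homomorphisms of constant
  width (Lemma~\ref{lem:finite}). This is the one idea behind all our lower
  bounds for addition.
\item The duality fails for $\CFL$, $\BC(\CFL)$, $\BC(\DCFL)$ and
  $\BC(\LIN)$, and also for $\LIN$, with the same witness $\overline W$ in
  all cases (Theorem~\ref{thm:main}). The complete proof consists of
  Lemmas~\ref{lem:parikh} and~\ref{lem:finite} and the proof of that
  theorem.
\item The duality fails for context-free languages with a neutral letter
  (Theorem~\ref{thm:neutral}). Only this case needs the Immerman language,
  and we prove what we use about it.
\item The duality holds for all groupoidal quantifiers as soon as $\calL$
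  is closed under \emph{deterministic} linear-time Turing reductions
  (Theorem~\ref{thm:positive}). The proof involves neither circuits nor
  advice strings.
\end{itemize}

Several of the ingredients are old. The language $W$ goes back to
Wotschke~\cite{Wot}, and the conclusion of~\cite{MTV} names it, without
proof, as a further counterexample. Splitting a position into a block and an
offset is the usual way to show that a logic is closed under inverse
homomorphisms (see~\cite{KL}, and~\cite{KS} for addition). Treating two
coordinates separately is the method of Feferman and Vaught~\cite{FV}.
Closest in spirit is the work of Cadilhac and Paperman~\cite{CP}, who derive
a Crane Beach property from a protocol with bounded communication. They cut
a word into a left and a right part and treat predicates of finite degree,
which excludes addition. What we add is the observation that, with addition,
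the inverse images are \emph{finite in number}, and that this suffices. We
have not found it in the literature.

Section~\ref{sect:prelim} fixes notation and Section~\ref{sect:property}
recalls the definition of $\calL^\N$. Section~\ref{sect:pred} proves the two
lemmas on numerical predicates. The negative instances of the duality are in
Section~\ref{sect:negative} and the positive ones in
Section~\ref{sect:positive}. Section~\ref{sect:conclusion} concludes.

\section{Preliminaries}\label{sect:prelim}

\subsection{Languages and Circuits}

Let $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $[n]=\{1,\ldots,n\}$. The
context-free, deterministic context-free and linear context-free languages
are denoted by $\CFL$, $\DCFL$ and $\LIN$, and $\BC$ denotes Boolean closure.
The class $\AC$ is non-uniform. A letter $\lE$ is \emph{neutral} for a
language if inserting or deleting it never affects membership. For
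$L\subseteq\Sigma^\star$ and $\lE\notin\Sigma$, let $\Neutral(L)$ be the set
of words over $\Sigma\cup\{\lE\}$ that belong to $L$ once all letters $\lE$
are erased. Put $\Neutral(\CFL)=\{\Neutral(L):L\in\CFL\}$, a subclass of
$\CFL$.

We use the following textbook facts. The class $\CFL$ is closed under finite
transductions~\cite{Ber}. A pushdown automaton that never pushes after it has
popped accepts a linear language~\cite{GS}. By Parikh's theorem~\cite{Par},
the vectors of letter counts of the words in a context-free language form a
\emph{semilinear} set, that is, a finite union of sets
$\{b+\lambda_1p_1+\cdots+\lambda_sp_s:\lambda_1,\ldots,\lambda_s\in\N_0\}$
with fixed vectors $b,p_1,\ldots,p_s$ over $\N_0$.

\subsection{First-Order Logic}

In a formula evaluated on a word $w$, the variables range over the positions
$1,\ldots,|w|$, and $P_\sigma(x)$ says that position $x$ carries the letter
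$\sigma$. A \emph{numerical predicate} is a relation $R\subseteq\N^k$, which
is interpreted by its restriction to the positions. We write
$\calQ[\mathcal{R}]$ for the class of languages definable with quantifiers
from $\calQ$ and numerical predicates from $\mathcal{R}$, and
$\FO[\mathcal{R}]$ if $\calQ=\{\exists\}$. With $\arb$ the set of all
numerical predicates, $\FO[\arb]=\AC$ \cite{BIS}.

Let $\pres$ be the set of \emph{Presburger predicates}, the relations that
are first-order definable in the infinite structure $(\N,+)$. Here $+$ is a
ternary relation. The order is definable by $\exists z\,(x+z=y)$, and hence
so are equality and all constants. Every semilinear subset of $\N^k$ is in
$\pres$, since its description can be written down as a formula.

\section{The Uniformity Duality Property}\label{sect:property}

The next definition is that of~\cite[Section~3]{MTV}, except that we omit a
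dummy component from each letter.

\begin{definition}\label{def:num}
  Let $\calV_k=\{x_1,\ldots,x_k\}$. A \emph{unary $\calV_k$-structure} is a
  word $w$ whose letters are subsets of $\calV_k$ and in which each variable
  occurs at exactly one position. The letter $\emptyset$ is called the
  \emph{blank}. Let $w^\N=(c_1,\ldots,c_k)$, where $c_i$ is the position of
  $x_i$. For a set $L$ of such words let $L^\N=\{w^\N:w\in L\}$. The
  \emph{$\calL$-numerical predicates} form the set
  \[
    \calL^\N=\{L^\N : L\in\calL
      \text{ is a set of unary $\calV_k$-structures for some $k\geq1$}\}.
  \]
\end{definition}

Note that a structure may end in any number of blanks. The inclusion from
right to left in the Uniformity Duality Property is trivial. Thus the
property fails exactly if some language in $\calQ[\arb]\cap\calL$ lies
outside $\calQ[<,\calL^\N]$.

\section{Context-Free and Presburger Predicates}\label{sect:pred}

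Our lower bound will hold for all Presburger predicates at once. Therefore a
crude upper bound on the context-free numerical predicates is enough.

\begin{lemma}\label{lem:parikh}
  $\BC(\CFL)^\N\subseteq\pres$.
\end{lemma}

\begin{proof}
  Let $L\in\BC(\CFL)$ be a set of unary $\calV_k$-structures. Fix an ordered
  partition $(V_1,\ldots,V_t)$ of $\calV_k$. For
  $d=(d_0,\ldots,d_t)\in\N^{t+1}$ and any language $C$, put
  \[
    w(d)=\emptyset^{d_0-1}\,V_1\,\emptyset^{d_1-1}\cdots
         V_t\,\emptyset^{d_t-1},
    \qquad D(C)=\{d : w(d)\in C\}.
  \]
  A finite transducer maps $w(d)$ to $\lA_0^{d_0}\cdots\lA_t^{d_t}$ and
  rejects all other words. By Parikh's theorem, $D(C)\in\pres$ for every
  context-free $C$. As $D$ commutes with Boolean operations,
  $D(L)\in\pres$. The variables in $V_i$ occupy position
  $d_0+\cdots+d_{i-1}$ of $w(d)$, so $\{w(d)^\N:d\in D(L)\}\in\pres$. The
  union of these sets over the finitely many ordered partitions is $L^\N$.
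  \qed
\end{proof}

Say that a homomorphism $h\colon\Delta^\star\to\Sigma^\star$ has
\emph{width} $n\geq1$ if it maps every letter to a word of length $n$.

\begin{lemma}\label{lem:finite}
  Let $L\subseteq\Sigma^\star$ be in $\FO[\pres]$ and let $\Delta$ be a
  finite alphabet. As $n$ ranges over $\N$ and
  $h\colon\Delta^\star\to\Sigma^\star$ over the homomorphisms of width $n$,
  the language $h^{-1}(L)$ takes only finitely many values.
\end{lemma}

\begin{proof}
  For a word $w$, let $\frakN_w$ be $(\N,+)$ expanded by the sets
  $P_\sigma=\{i\leq|w|:w_i=\sigma\}$, $\sigma\in\Sigma$. Take a sentence
  defining $L$, restrict each quantified variable $x$ by the condition
  $\bigvee_\sigma P_\sigma(x)$, and then replace equality and the numerical
  predicates by their definitions from $+$. This gives a sentence $\varphi$
  with atoms $P_\sigma(x)$ and $x+y=z$ only, such that $w\in L$ iff
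  $\frakN_w\models\varphi$.

  Given $n$, each element of $\N$ can be written uniquely as $nq+r$ with
  $q\in\N_0$ and $r\in[n]$. For a formula $\psi(x_1,\ldots,x_k)$, a
  homomorphism $h$ of width $n$ and a tuple $r\in[n]^k$, define
  \[
    S_\psi(h,r)=\bigl\{(v,q)\in\Delta^\star\times\N_0^k :
      \frakN_{h(v)}\models\psi(nq_1+r_1,\ldots,nq_k+r_k)\bigr\}.
  \]
  Let $\calF_\psi$ be the family of these sets, for all $n$, $h$ and $r$.
  Since $S_\varphi(h)=h^{-1}(L)$, it suffices to show by induction on $\psi$
  that $\calF_\psi$ is finite.

  \begin{description}
  \item[Case 1: $\psi$ is $P_\sigma(x_i)$.]
    Let $D$ be the set of letters $d\in\Delta$ for which the $r_i$th letter
    of $h(d)$ is $\sigma$. Then $(v,q)\in S_\psi(h,r)$ iff $q_i<|v|$ and
    $v_{q_i+1}\in D$. There are at most $2^{|\Delta|}$ possibilities
    for~$D$.

  \item[Case 2: $\psi$ is $x_i+x_j=x_l$.]
    The condition on $(v,q)$ is $n(q_l-q_i-q_j)=r_i+r_j-r_l$. The right-hand
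    side lies strictly between $-n$ and $2n$. So, depending on $n$ and $r$,
    the condition is $q_l=q_i+q_j$, or $q_l=q_i+q_j+1$, or false.

  \item[Case 3: $\psi$ is $\neg\chi$ or $\chi\vee\chi'$.]
    Then $S_\psi(h,r)$ is the complement of a member of $\calF_\chi$, or the
    union of a member of $\calF_\chi$ and a member of $\calF_{\chi'}$.

  \item[Case 4: $\psi$ is $\exists x_{k+1}\,\chi$.]
    Let $\pi$ delete the coordinate $q_{k+1}$. Then
    \[
      S_\psi(h,r)=\bigcup_{s\in[n]}\pi\bigl(S_\chi(h,(r,s))\bigr).
    \]
    Whatever $n$ is, this is a union of members of the fixed finite family
    $\{\pi(S):S\in\calF_\chi\}$. Hence $|\calF_\psi|\leq2^{|\calF_\chi|}$.
    \qed
  \end{description}
\end{proof}

\section{The Duality Fails for Context-Free Languages}\label{sect:negative}

\begin{theorem}\label{thm:main}
  Let $\calL\subseteq\BC(\CFL)$ contain $\LIN$ or $\BC(\DCFL)$. Then the
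  complement $\overline W$ of the Wotschke language is in
  $\FO[\arb]\cap\calL$ but not in $\FO[\pres]$. Consequently,
  \[
    \FO[\arb]\cap\calL\supsetneq\FO[<,+]\cap\calL
    \quad\text{and}\quad
    \FO[\arb]\cap\calL\supsetneq\FO[<,\calL^\N]\cap\calL .
  \]
  In particular, the Uniformity Duality Property for $(\{\exists\},\calL)$
  fails if $\calL$ is $\LIN$, $\CFL$, $\BC(\LIN)$, $\BC(\DCFL)$ or
  $\BC(\CFL)$.
\end{theorem}

\begin{proof}
  The language $W$ has at most one word of each length. So $W$ and
  $\overline W$ are in $\AC=\FO[\arb]$.

  A word is in $W$ iff it has the form $\lA^{n_1}\lB\cdots\lA^{n_m}\lB$ with
  $m,n_1,\ldots,n_m\geq1$ and satisfies the equations $n_1=m$ and
  $n_i=n_{i+1}$ for $i<m$. The form is a regular condition. A pushdown
  automaton can guess an equation that fails, push its left-hand side and
  pop its right-hand side. Thus $\overline W\in\LIN$. Three deterministic
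  pushdown automata can check, respectively, the equation $n_1=m$, the
  equations with odd $i$, and those with even $i$. Thus
  $\overline W\in\BC(\DCFL)$.

  Let $\Delta=\{\lC\}$ and $h_n(\lC)=\lA^n\lB$. The languages
  $h_n^{-1}(W)=\{\lC^n\}$, $n\geq1$, are pairwise distinct. By
  Lemma~\ref{lem:finite}, $W$ is not in $\FO[\pres]$, and hence neither is
  $\overline W$. Finally, $\FO[\pres]$ contains $\FO[<,+]$ and, by
  Lemma~\ref{lem:parikh}, also $\FO[<,\calL^\N]$.
  \qed
\end{proof}

This proves the main result. The class $\Neutral(\CFL)$ is also treated
in~\cite{MTV}, and it needs another witness because $W$ has no neutral
letter. The lower bound again comes from Lemma~\ref{lem:finite}, which gives
a quick proof of the following known fact~\cite{BL,BILST}.

\begin{corollary}\label{cor:regular}
  Every language in $\FO[\pres]$ with a neutral letter is regular.
\end{corollary}

\begin{proof}
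  Let $\lE$ be neutral for $L\subseteq\Sigma^\star$ and let
  $\Delta=\Sigma\cup\{\#\}$ with $\#\notin\Sigma$. For $u\in\Sigma^\star$,
  define $h_u$ of width $|u|+1$ by $h_u(\#)=u\lE$ and
  $h_u(\sigma)=\sigma\lE^{|u|}$ for $\sigma\in\Sigma$. For
  $v\in\Sigma^\star$ we have $uv\in L$ iff $\#v\in h_u^{-1}(L)$. By
  Lemma~\ref{lem:finite} there are only finitely many sets
  $\{v:uv\in L\}$, so $L$ is regular by the Myhill--Nerode theorem.
  \qed
\end{proof}

For the upper bound we need that $\AC$ can count up to $\log n$. This is well
known~\cite{AB,RW}. We include the standard proof by perfect hash
families~\cite{FK}.

\begin{lemma}\label{lem:count}
  For $1\leq k\leq\log_2n$, a depth-three circuit of size $O(n^4)$ tests
  whether at least $k$ of the bits $y_1,\ldots,y_n$ are $1$.
\end{lemma}

\begin{proof}
  A random map $[n]\to[k]$ sends a given $k$-element set onto $[k]$ with
  probability $k!/k^k\geq\exp(-k)\geq n^{-2}$. So $n^3$ independent maps all
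  fail on this set with probability at most $\exp(-n)<2^{-n}$. Hence some
  family $F$ of at most $n^3$ maps contains a successful map for every
  $k$-element set. The circuit is
  $\bigvee_{f\in F}\bigwedge_{j\in[k]}\bigvee_{i:f(i)=j}y_i$.
  \qed
\end{proof}

Let $I$ consist of the words $u_1\lA u_2\lA\cdots u_{2^\ell}\lA$, where
$\ell\geq1$ and the \emph{blocks} $u_1,\ldots,u_{2^\ell}$ list
$\{0,1\}^\ell$ in increasing order. Up to the final $\lA$, this is the
Immerman language of~\cite{BILST}. That its complement is context-free was
shown in~\cite{MTV}, following a suggestion of Lange.

\begin{theorem}\label{thm:neutral}
  The language $\Neutral(\overline I)$ is in $\FO[\arb]\cap\Neutral(\CFL)$
  but not in $\FO[\pres]$. Hence the Uniformity Duality Property for
  $(\{\exists\},\Neutral(\CFL))$ fails.
\end{theorem}

\begin{proof}
  By the rule for incrementing a binary number, a word is in $I$ iff
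  \begin{enumerate}
  \item it lies in $(\{0,1\}^+\lA)^+$, its first block is in $0^+$, and its
    last block is the only one in $1^+$;
  \item all its blocks have the same length; and
  \item whenever a block $v$ directly follows a block $u$ and both have an
    $i$th bit, these two bits differ iff $u$ has no $0$ after its $i$th bit.
  \end{enumerate}
  Condition~1 is regular. A pushdown automaton detects a violation of~2 by
  guessing two adjacent blocks of different length. It detects a violation
  of~3 by guessing a bit of $u$, pushing its index $i$, remembering the bit
  and whether a $0$ follows it in $u$, and popping to find the $i$th bit
  of~$v$. So $\overline I\in\CFL$.

  Next we show $\Neutral(I)\in\AC$. A member of length $n$ with $\ell$-bit
  blocks has $n\geq(\ell+1)2^\ell$, so $\ell+1\leq\log_2n$. The circuit is a
  disjunction over these values of $\ell$. Condition~1 is expressible in
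  $\FO[<]$, also when the letters $\lE$ are to be ignored. By
  Lemma~\ref{lem:count}, we can count up to $\ell+1$ the letters $0$ and $1$
  in any interval of positions. So we can test that every block has exactly
  $\ell$ bits and, for $i\leq\ell$, that a given position carries the $i$th
  bit of its block. Condition~3 is a conjunction, over all $i\leq\ell$, of
  first-order combinations of such tests. Thus $\Neutral(I)$ and its
  complement $\Neutral(\overline I)$ are in $\AC$.

  The lengths $(\ell+1)2^\ell$ contain no infinite arithmetic progression,
  so $I$ is not regular by the pumping lemma. Then neither is
  $\Neutral(\overline I)$. Now apply Corollary~\ref{cor:regular} and
  Lemma~\ref{lem:parikh}.
  \qed
\end{proof}

\begin{remark}
  The last negative instance in~\cite{MTV} is the class $\VPL$ of visibly
  pushdown languages~\cite{AM}. Its proof there is already short, and we
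  recall it for completeness. Run a visibly pushdown automaton on a unary
  $\calV_k$-structure. If the blank is not a call letter, there are at most
  $k$ pushes; if it is, there are at most $k$ pops. In both cases it
  suffices to store the top $k$ stack symbols, so $\VPL^\N\subseteq\REG^\N$.
  Removing and appending final blanks preserves regularity, so these are
  regular numerical predicates in Straubing's sense, and first-order
  sentences using them define only regular
  languages~\cite[Chapter~III]{Str}. But $\{\lA^n\lB^n:n\geq1\}$ is a
  non-regular language in $\VPL\cap\AC$.
\end{remark}

\section{The Duality Holds for Larger Classes}\label{sect:positive}

Call a quantifier \emph{decidable} if it is the Lindstr\"om quantifier of a
decidable language. Groupoidal quantifiers are those of context-free
languages, so they are decidable. All we use is that a fixed sentence with
such quantifiers can be evaluated effectively on a given finite structure.

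As in~\cite{MTV}, computation time will be paid for by padding. There the
padding comes from an extra argument of an advice predicate. We use the
final blanks permitted by Definition~\ref{def:num}.

\begin{theorem}\label{thm:positive}
  Let $\calQ\supseteq\{\exists\}$ be a set of decidable quantifiers, and let
  $\calL$ be closed under deterministic linear-time Turing reductions. Then
  the Uniformity Duality Property for $(\calQ,\calL)$ holds. In particular,
  it holds if the quantifiers are groupoidal and
  $\calL=\mathrm{NTIME}(n)^\calL$.
\end{theorem}

\begin{proof}
  Let $K\in\calL$ be defined by a sentence $\varphi$ with quantifiers from
  $\calQ$ and arbitrary numerical predicates $R_1,\ldots,R_s$.

  First, every relation $R$ that is decidable with oracle $K$ is in
  $\calL^\N$. Indeed, let the oracle machine $M$ decide $R$, where a tuple
  is presented as its unary structure without final blanks. Let $L$ be the
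  set of unary structures $w$ such that $M$ accepts $w^\N$ within $|w|$
  steps. Using the input head as a clock, we decide $L$ in linear time with
  oracle $K$, so $L\in\calL$. Since we may append as many blanks as $M$
  needs, $L^\N=R$.

  For each $n$ there are finitely many ways to interpret the symbols
  $R_1,\ldots,R_s$ on $[n]$, and at least one of them makes $\varphi$ agree
  with $K$ on all words of length~$n$. Let $R_1^n,\ldots,R_s^n$ be the
  lexicographically first such interpretation. Exhaustive search finds it
  with oracle $K$. Hence each relation $R_i'=\{(c,n):c\in R_i^n\}$ is in
  $\calL^\N$. Replacing every atom $R_i(x)$ of $\varphi$, with $x$ a tuple
  of variables, by
  \[
    \exists z\,\bigl(\neg\exists y\,(z<y)\wedge R_i'(x,z)\bigr)
  \]
  gives a definition of $K$ in $\calQ[<,\calL^\N]$.
  \qed
\end{proof}

The theorem applies to $\mathrm{DSPACE}(n)$, to the context-sensitive
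languages (by their closure under complement~\cite{Imm,Sze}), to the
rudimentary languages (which form the linear time hierarchy~\cite{Wra}), and
to $\mathrm{P}$, $\mathrm{PH}$ and $\mathrm{PSPACE}$.

\begin{remark}
  Corollary~6.5 of~\cite{MTV} also lists the recursively enumerable
  languages. They are not closed under complement and so do not satisfy
  $\calL=\mathrm{NTIME}(n)^\calL$. In fact the duality fails for them with
  $\calQ=\{\exists\}$. Chaitin's number $\Omega\in(0,1)$ is the irrational
  limit of a computable increasing sequence of rationals, and its first $n$
  binary digits have prefix-free Kolmogorov complexity at least $n-O(1)$
  \cite{Cha}. The language $K=\{w\in\{0,1\}^\star:0.w<\Omega\}$ is
  recursively enumerable. It is in $\AC$, since for each length it is a
  comparison with a fixed word. Suppose a sentence defined $K$ with
  predicates from $\calL^\N$, all of which are recursively enumerable. We
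  use Barzdin's counting trick~\cite{Bar}. Given $n$ and the total number of
  tuples over $[n]$ in these predicates, we could enumerate all those
  tuples, evaluate the sentence, and output the largest word of length $n$
  in $K$. This would describe the first $n$ digits of $\Omega$ with
  $O(\log n)$ bits, a contradiction.
\end{remark}

\section{Conclusion}\label{sect:conclusion}

The failure of the Uniformity Duality Property for context-free languages
rests on two simple facts. Context-free numerical predicates are Presburger
predicates, and Presburger predicates cannot compare the width of a
rectangle with its height. The positive instances rest on exhaustive search
and padding.

The short proofs leave aside some finer information. We have not needed the
exact description of $\CFL^\N$ from~\cite{MTV}.
Corollary~\ref{cor:regular} gives regularity, whereas the Crane Beach theorem
for addition gives definability in $\FO[<]$. Theorem~\ref{thm:positive} uses
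the final blanks of Definition~\ref{def:num} and says nothing about a variant
of the definition that forbids them.

Two questions are out of reach of our witnesses. The first is whether the
duality holds for $\DCFL$ itself; neither $W$ nor $\overline W$ is
deterministic context-free. The second, raised in~\cite{MTV}, is whether it
holds for $\CFL$ in the presence of the majority quantifier. Case~4 of
Lemma~\ref{lem:finite} works because an existential quantifier only asks
\emph{which} sets occur among the $n$ columns, while a majority quantifier
also asks how often they occur.

\end{document}
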